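\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title[Exceptional collections for regular systems of weights]
{Strongly exceptional collections of matrix factorizations for regular systems of weights of Hodge--Tate type}
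\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the triangulated category of $\Z$-graded matrix factorizations of a weighted homogeneous isolated singularity has a full strongly exceptional collection. This is done in any number of variables if the weights divide the degree, and for all weights in at most three variables. The answer is a condition on the exponents, which in three variables says that the genus is zero. When the weights divide the degree, we list all systems of weights satisfying the condition, and construct a collection for every polynomial of these types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tuple of positive integers $W=(a_1,\dots,a_n;h)$ with $a_i<h$ and $\gcd(a_1,\dots,a_n)=1$ is a \emph{regular system of weights} if some polynomial $f_W$ of degree $h$, in variables of degrees $a_1,\dots,a_n$, has an isolated critical point at the origin. We put $\ve_W:=\sum a_i-h$ and write $\T_W$ for the triangulated category of graded matrix factorizations of $f_W$. For $n=3$ these systems were introduced by Saito \cite{Sa2}, who attached to them exponents and a genus $a_0$.

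In order to construct root systems from $W$, Kajiura, Saito and Takahashi looked for full strongly exceptional collections in $\T_W$ for $n=3$. They found one for the systems of type ADE \cite{KST1}, and for the twenty-two systems with $\ve_W=-1$ and $a_0=0$ \cite[Theorem 5.8]{KST2}. The latter case was also treated by Lenzing and de la Pe\~na \cite{LP}. For the systems of dual type, Takahashi \cite{Ta2} obtained a full exceptional collection.

The present paper studies the same problem for arbitrary $n$ and arbitrary $\ve_W$. The condition $a_0=0$ is replaced by the following one. We say that $W$ is \emph{of Hodge--Tate type} if, for every $h$-th root of unity $\zeta$, each integral spectral number of the restriction of $f_W$ to the fixed space of $\zeta$ is half the dimension of that space. This is an arithmetic condition on $W$ (Definition \ref{defn:HT}), and it is necessary for the existence of a full exceptional collection. The main theorem (Theorem \ref{thm:main}) contains the following converse.

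\medskip
\emph{Suppose that every $a_i$ divides $h$, or that $n\le3$. Then, for any choice of $f_W$, the category $\T_W$ has a full strongly exceptional collection if and only if $W$ is of Hodge--Tate type.}
\medskip

The proof rests on a structure theorem (Theorem \ref{thm:key}). Suppose that the numbers $p_i=h/a_i$ are integers. Both the condition and the category split along the connected components of the graph in which $i$ and $j$ are joined when $\gcd(p_i,p_j)>1$. After pairs of entries $2$ have been removed, the connected tuples $(p_1,\dots,p_n)$ of Hodge--Tate type with $n\ge3$ are exactly
\begin{gather*}
(2m_1,\dots,2m_n)\quad\text{with $m_1,\dots,m_n$ pairwise coprime},\\
(3,3,3,3),\quad(2,4,4,4),\quad(2,3,6,6),\\
(2,3,3,6k),\quad(2,3,4,12k),\quad(2,3,5,30k)\qquad(k\ge1).
\end{gather*}
For these three lines the collections come from Clifford algebras, del Pezzo surfaces and deformed preprojective algebras, respectively.

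\medskip
We add some comments on related work and on the scope of the result.

1. In higher dimension, much of the literature concerns invertible polynomials with their \emph{maximal} grading; see Futaki--Ueda \cite{FU}, Kravets \cite{Kra}, Hirano--Ouchi \cite{HO} and Favero--Kaplan--Kelly \cite{FKK}. For $\sum x_i^{p_i}$ the maximal grading group is $\Z$ only if the $p_i$ are pairwise coprime. Here the grading is always by $\Z$, as in \cite{KST2}, and $f_W$ is any member of its family.

2. The closest earlier classification is due to G\'elinas \cite{Ge}, who showed that a condition on Hodge numbers characterizes the standard graded complete intersections with an isolated singularity whose singularity category has a tilting object. For hypersurfaces this is the case $a_1=\dots=a_n=1$, where only quadrics and cubic surfaces occur for $n\ge3$. The graph used above is Brieskorn's \cite{Br}. For $n=4$ our list is closely related to Chitayat's determination of the rational Pham--Brieskorn surfaces \cite{Ch}.

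3. The case $n=2$ is contained in the work of Buchweitz, Iyama and Yamaura \cite{BIY}; see also Habermann \cite{Ha}. The case $n=3$ follows quickly from Orlov's theorem \cite{Or}, by the method of \cite{LP,BIY}, and the argument recovers the algebra of \cite{KST2} (Remark \ref{rem:KST}). The substance of this paper is the case $n\ge4$.

4. We do not know whether the Hodge--Tate condition is sufficient for every regular system of weights. See Remark \ref{rem:open}.

\medskip
The paper is arranged as follows. Section \ref{sec:cat} collects the facts on graded matrix factorizations that we need. Section \ref{sec:main} introduces the Hodge--Tate condition and states the main theorem and the structure theorem. Both are proved in section \ref{sec:proof}, with the help of the explicit collections given in section \ref{sec:list}. We work over $\C$.

\section{The category of graded matrix factorizations}\label{sec:cat}

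Let $A=\C[x_1,\dots,x_n]$ with $\deg x_i=a_i>0$. Let $f\in A$ be homogeneous of degree $h>\max a_i$, with no critical point other than the origin. Put $R=A/(f)$ and $\ve=\sum a_i-h$. The degree shift is given by $M(s)_i=M_{s+i}$, and the translation functor is written $[1]$.

\subsection{Three descriptions of the category}\label{ssec:MF}

We say that an element of degree $s$ has \emph{charge} $2s/h$.

\begin{defn}
A \emph{graded matrix factorization} of $f$ is a free $A$-module $E=E_0\oplus E_1$ of finite rank, graded by charge, with an odd endomorphism $Q$ of charge $1$ such that $Q^2=f$. The charges occurring in $E_e$ are required to lie in $e+\frac2h\Z$.
\end{defn}

The $A$-linear maps $E\to F$ form a $\Z/2$-graded complex. Its cohomology $H(E,F)$ is finite dimensional and is graded by parity and charge. In the triangulated category $\T_f$ of graded matrix factorizations, $\Hom(E,F[i])$ is the part of $H(E,F)$ of parity $i$ and charge $i$.

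We recall the following from \cite{Or} and \cite[sections 2 and 3]{KST2}. Taking the cokernel of $Q\colon E_1\to E_0$ identifies $\T_f$ with the stable category of graded maximal Cohen--Macaulay $R$-modules, and with the quotient of $D^b(\gr R)$ by the perfect complexes. The category $\T_f$ is Krull--Schmidt, and
\begin{equation}\label{serre}
[2]=(h),\qquad \Hom(E,F)^*\simeq\Hom(F,E(-\ve)[n-2]).
\end{equation}

Thus a finitely generated graded $R$-module $M$ defines an object of $\T_f$. The space $H(E,M)$ is the cohomology of $\Hom_A(E,M)$, with differential given by composition with $Q$. If $z_1,\dots,z_n$ is a homogeneous regular sequence and $f=\sum z_iw_i$, then $A/(z_1,\dots,z_n)$ is represented by the Koszul factorization
\begin{equation}\label{koszul}
A\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad Q=\sum_i(z_i\partial_i+w_i\theta_i),\qquad\partial_i=\partial/\partial\theta_i .
\end{equation}
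For these two facts see \cite[sections 2 and 4]{Dy}.

A sequence $(E_1,\dots,E_l)$ is an \emph{exceptional collection} if $\bigoplus_m\Hom(E_i,E_j[m])$ is $\C$ for $i=j$ and zero for $i>j$. It is \emph{strongly exceptional} if moreover $\Hom(E_i,E_j[m])=0$ for all $i,j$ and all $m\ne0$. It is \emph{full} if it generates the category. A \emph{tilting object} is an object $U$ which generates the category as a thick subcategory and satisfies $\Hom(U,U[m])=0$ for $m\neq0$.

\subsection{Generation and sums of polynomials}

The next lemma is a form of the category generating theorem of \cite[section 4]{KST2}. We write $\C$ for the residue field of $R$.

\begin{lem}\label{lem:gen}
An exceptional collection in $\T_f$ is full if the subcategory it generates contains $\C(s)$ for all $s\in\Z$.
\end{lem}
\begin{proof}
The subcategory is admissible \cite{Bo}, so it suffices to show that an object $E$ of its left orthogonal is zero. We may assume that the entries of $Q$ vanish at the origin. Then $\Hom_A(E,\C)=H(E,\C)=0$, so $E=0$.
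\end{proof}

\begin{lem}\label{lem:tensor}
Let $f'$ and $f''$ be polynomials as above, in disjoint sets of variables and of coprime degrees $h'$ and $h''$. Grade $f=f'+f''$ so that it has degree $h=h'h''$ and every variable keeps its charge. If $\T_{f'}$ and $\T_{f''}$ have full strongly exceptional collections, then so does $\T_f$.
\end{lem}
\begin{proof}
Exterior tensor products satisfy
\[
H(E'\boxtimes E'',F'\boxtimes F'')=H(E',F')\otimes H(E'',F'').
\]
Take classes in the two factors, of parities $e',e''$ and charges $e'+2s'/h'$, $e''+2s''/h''$. The total charge lies in $e'+e''+2\Z$ if and only if $s'/h'+s''/h''\in\Z$, that is, if and only if $h'\mid s'$ and $h''\mid s''$. Hence the K\"unneth formula holds for the spaces $\bigoplus_m\Hom(-,-[m])$. The products of the members of the two collections, in lexicographic order, therefore form a strongly exceptional collection. By \eqref{koszul}, the subcategory it generates contains $\C(s')\boxtimes\C(s'')=\C(h''s'+h's'')$ for all $s',s''$. So Lemma \ref{lem:gen} applies.
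\end{proof}

We also use graded Kn\"orrer periodicity \cite{Kn,Hi}: if $f=f'(x_1,\dots,x_{n-2})+x_{n-1}x_n$, then $\T_f\simeq\T_{f'}$, all degrees being unchanged.

\subsection{Hochschild homology}\label{ssec:HH}

Let $\zeta^h=1$ and $I=I(\zeta):=\{i\mid\zeta^{a_i}=1\}$. The subspace $\C^I$ is the fixed space of a symmetry of $f$. So a critical point of $f_I:=f|_{\C^I}$ is a critical point of $f$, and $f_I$ has an isolated critical point. The space $\Omega^{|I|}/df_I\wedge\Omega^{|I|-1}$ has Poincar\'e polynomial
\begin{equation}\label{chi}
\chi_I(T)=\prod_{i\in I}\frac{T^h-T^{a_i}}{T^{a_i}-1}.
\end{equation}
If $T^m$ occurs in $\chi_I$, we call $m/h$ a \emph{spectral number} of $I$. The spectral numbers are symmetric about $|I|/2$, and they lie in $(0,|I|)$ if $I\neq\emptyset$.

\begin{thm}[{\cite[section 2.6]{PV}; see also \cite[Theorem 1.2]{BFK}}]\label{thm:HH}
For the natural dg enhancement of $\T_f$, the dimension of $HH_e(\T_f)$ is the sum, over all $\zeta$ with $\zeta^h=1$ and $|I(\zeta)|\equiv e\bmod 2$, of the multiplicity of $(|I(\zeta)|-e)/2$ as a spectral number of $I(\zeta)$.
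\end{thm}

\begin{cor}\label{cor:HH}
If $\T_f$ has a full exceptional collection or a tilting object, then for each $\zeta$ every integral spectral number of $I(\zeta)$ equals $|I(\zeta)|/2$.
\end{cor}
\begin{proof}
In both cases $HH_e(\T_f)=0$ for $e<0$. In the first this follows from additivity for semiorthogonal decompositions. In the second it holds because $\T_f$ is Morita equivalent to an ordinary algebra. Now use Theorem \ref{thm:HH} and the symmetry of the spectral numbers.
\end{proof}

\section{Strongly exceptional collections in $\T_W$ and the exponents of $W$}\label{sec:main}

\subsection{Regular systems of weights of Hodge--Tate type}

Let $W=(a_1,\dots,a_n;h)$ be a regular system of weights. A \emph{polynomial of type $W$} is any polynomial $f_W$ of degree $h$ with an isolated critical point at the origin, and $\T_W:=\T_{f_W}$. Put
\[
p_i:=h/\gcd(a_i,h)\ge2,
\]
so that $h=\lcm(p_1,\dots,p_n)$. The sets $I(\zeta)$ are exactly the sets
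\[
I_d:=\{i\mid p_i\text{ divides }d\},\qquad d\ge1 .
\]
We call them \emph{closed}. An intersection of closed sets is closed.

\begin{defn}\label{defn:HT}
$W$ is \emph{of Hodge--Tate type} if, for every closed set $I$, a monomial $T^{rh}$ with $r\in\Z$ occurs in \eqref{chi} only when $2r=|I|$.
\end{defn}

The condition holds automatically for $|I|\le2$. For $n=3$ it says that $T^h$ does not occur in $\chi_{\{1,2,3\}}$. The coefficient of $T^h$ is by definition the genus $a_0$, so in this case the condition is $a_0=0$.

\subsection{The graph of $W$}\label{ssec:graph}

Let $\Gamma_W$ be the graph with vertices $1,\dots,n$ in which $i\ne j$ are joined if $\gcd(p_i,p_j)>1$. A connected component $I$ is closed, since $I=I_{h_I}$ for $h_I:=\lcm(p_i\mid i\in I)$. The numbers $h_I$ are pairwise coprime, and their product is $h$.

If a monomial $\prod x_i^{k_i}$ has degree $h$, then the numbers $\sum_{i\in I}k_ia_i/h$ have pairwise coprime denominators and add up to $1$. Hence they are integers, and only one of them is nonzero. Therefore
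\begin{equation}\label{split}
f_W=\sum_I f_I ,
\end{equation}
where $I$ runs over the components. Here $f_I$ is a polynomial of type $W_I:=((a_ih_I/h)_{i\in I};h_I)$. If $W$ is of Hodge--Tate type, then so is each $W_I$.

We say that $W$ is \emph{of Brieskorn--Pham type} if every $a_i$ divides $h$. Such a system is determined by the tuple $p=(p_1,\dots,p_n)$, and we identify it with $p$. The polynomial $\sum x_i^{p_i}$ is of type $W$, but in general it is only one member of a family.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $W$ be a regular system of weights. Assume that, for each connected component $I$ of $\Gamma_W$, either $|I|\le3$ or $a_i$ divides $h$ for all $i\in I$. Then, for every polynomial $f_W$ of type $W$, the following are equivalent.
\begin{itemize}
\item[(i)] $\T_W$ has a full strongly exceptional collection.
\item[(ii)] $\T_W$ has a full exceptional collection.
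\item[(iii)] $\T_W$ has a tilting object.
\item[(iv)] $W$ is of Hodge--Tate type.
\end{itemize}
\end{thm}

The theorem of Bondal and Kapranov \cite{Bo,BK} gives the following.

\begin{cor}
If the conditions of Theorem \ref{thm:main} hold, then $\T_W$ is equivalent to the bounded derived category of finitely generated modules over the path algebra with relations of a finite acyclic quiver.
\end{cor}

The main theorem is deduced from a structure theorem for systems of Brieskorn--Pham type. Suppose that $p$ is connected, has at least three entries, and has two entries equal to $2$. Then $p$ has a further even entry. Deleting the two entries $2$ therefore preserves $h$ and connectedness. It does not affect the Hodge--Tate condition either, because a closed set contains both indices or neither, and together they contribute the factor $T^h$ to \eqref{chi}. We call a connected tuple \emph{reduced} if no such deletion is possible.

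\begin{thm}\label{thm:key}
A reduced connected tuple $p$ is of Hodge--Tate type if and only if, up to order, it is one of the following:
\begin{itemize}
\item[(I)] a tuple with at most two entries;
\item[(II)] $(2m_1,\dots,2m_n)$, where $m_1,\dots,m_n$ are pairwise coprime;
\item[(III)] $(3,3,3,3)$, $(2,4,4,4)$ or $(2,3,6,6)$;
\item[(IV)] $(2,3,3,6k)$, $(2,3,4,12k)$ or $(2,3,5,30k)$, where $k\ge1$.
\end{itemize}
In each of these cases $\T_W$ has a full strongly exceptional collection for every polynomial of type $W$.
\end{thm}

\begin{rem}\label{rem:open}
By Corollary \ref{cor:HH}, each of (i)--(iii) implies (iv) for every regular system of weights. We do not prove the converse for a general connected system with $n\ge4$ which is not of Brieskorn--Pham type.

The converse is not a formal consequence of the vanishing of Hochschild homology, since it fails for larger grading groups. Grade $x_1^5+\dots+x_4^5$ by $\Z\oplus\Z/5$, with $\deg x_i=(1,i)$. By the equivariant form of Orlov's theorem \cite{BFK}, the category is glued from exceptional objects and the derived category of the classical Godeaux surface. Its Hochschild homology lies in degree zero, but its Grothendieck group has $5$-torsion.
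\end{rem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:key}}\label{sec:proof}

\subsection{Pure tuples}

Let $p=(p_1,\dots,p_n)$ be a tuple of integers $\ge2$, and let $h$ be their least common multiple. Put
\[
S(p):=\Big\{\alpha\in(\Q/\Z)^n\ \Big|\ \alpha_i\ne0,\ p_i\alpha_i=0,\ \sum\alpha_i=0\Big\}.
\]
For $\alpha\in S(p)$, let $|\alpha|\in\Z$ be the sum of the representatives of the $\alpha_i$ in $(0,1)$. We call $p$ \emph{pure} if $|\alpha|=n/2$ for all $\alpha\in S(p)$. The spectral numbers of $I$ are the sums $\sum_{i\in I}k_i/p_i$ with $0<k_i<p_i$. Hence $p$ is of Hodge--Tate type if and only if $p_I=(p_i)_{i\in I}$ is pure for every closed set $I$.

A nonempty set $B$ of indices is a \emph{block} if $S(p_B)\neq\emptyset$. The following are blocks:
\begin{itemize}
\item[(B1)] two or more indices whose entries have a common odd prime factor;
\item[(B2)] an even number of indices with even entries;
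\item[(B3)] indices with even entries, at least two of which are divisible by $4$;
\item[(B4)] three indices with entries divisible by $\ell$, $\ell'$ and $\ell\ell'$, for primes $\ell\ne\ell'$.
\end{itemize}
For (B1), note that for an odd prime $\ell$ a nonzero element of $\Z/\ell$ is a sum of any prescribed positive number of nonzero elements. For the others use $(\frac12,\dots,\frac12)$, $(\frac14,\frac14,\frac12,\dots,\frac12)$ and $(\frac1\ell,\frac1{\ell'},-\frac1\ell-\frac1{\ell'})$.

The tuple $p$ is not pure in either of the following situations:
\begin{itemize}
\item[(N1)] the index set is a disjoint union of blocks, one of which has odd size;
\item[(N2)] $n\ge3$, and there are divisors $q_i$ of $p_i$ with $\sum1/q_i=1$.
\end{itemize}
In (N1), changing the sign of $\alpha$ on the odd block changes $|\alpha|$. In (N2), take $\alpha_i=1/q_i$.

\begin{lem}\label{lem:exchange}
Let $p$ be pure, $\alpha\in S(p)$, $i\ne j$ and $d=\gcd(p_i,p_j)$. If $d\ge7$, then $\alpha_i+\alpha_j=0$. If $d=5$, then $\alpha_i+\alpha_j$ has order $1$ or $6$.
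\end{lem}
\begin{proof}
Suppose that $\alpha_i+\alpha_j$ has order $N>1$. Multiplying $\alpha$ by an integer prime to $h$, we may make $\alpha_i+\alpha_j$ any element $\sigma$ of order $N$. We take
\[
\sigma=\tfrac12,\qquad\tfrac12-\tfrac1{2N},\qquad\tfrac12-\tfrac1N,\qquad\tfrac12-\tfrac2N
\]
according as $N=2$, $N$ is odd, $4\mid N$, or $2<N\equiv2\bmod4$. Then $\sigma=\frac16$ for $N=6$, and $\frac14\le\sigma\le\frac12$ otherwise. So it suffices to prove $\sigma\le1/d$.

If $\sigma>1/d$, each of the intervals $(0,\sigma)$ and $(\sigma,1)$ contains a point $\beta$ of $\alpha_i+\frac1d\Z$. Replacing $(\alpha_i,\alpha_j)$ by $(\beta,\sigma-\beta)$ gives an element of $S(p)$. The two entries contribute $\sigma$ to $|\alpha|$ in the first case and $1+\sigma$ in the second. This contradicts purity.
\end{proof}

We call $p$ \emph{saturated} if each entry divides the least common multiple of the others. Equivalently, each prime power dividing $h$ divides at least two entries.

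\begin{prop}\label{prop:pure}
Let $p$ be pure, connected and saturated, with $n\ge3$ and with at most one entry equal to $2$. Then, up to order, $p$ is one of
\begin{equation}\label{six}
\begin{gathered}
(3,3,3,3),\quad(2,4,4,4),\quad(2,3,6,6),\\
(2,3,3,6),\quad(2,3,4,12),\quad(2,3,5,30).
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
For a prime $\ell\mid h$ let $E_\ell=\{i\mid \ell\text{ divides }p_i\}$, so that $|E_\ell|\ge2$. Let $D$ be the set of indices whose entry is a power of $2$. By (B2) and (B3), every subset of $D$ with at least two elements is a block.

An \emph{$\ell$-vector} is an element $\beta\in(\Q/\Z)^n$ with sum zero such that the order of each $\beta_i$ is a power of $\ell$ dividing $p_i$. It is \emph{good} if it vanishes nowhere on $E_\ell$ (for odd $\ell$), or nowhere on $D$ (for $\ell=2$). A sum of good $\ell$-vectors, one for each prime $\ell\mid h$, lies in $S(p)$. We say that $\ell$ \emph{crosses} a set $B$ if $E_\ell$ meets both $B$ and its complement.

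\smallskip
\emph{Step 1. Good $\ell$-vectors exist. If $\ell$ crosses $B=\{i,j\}$ and $p_i,p_j\ne2$, then there is one whose sum over $B$ is nonzero.}

For odd $\ell$ this follows from the remark proving (B1). Let $\ell=2$. A good vector is given by zero if $D=\emptyset$, by (B2) if $|D|=1$, and by the block $D$ otherwise.

For the second assertion, consider a nonempty subset $P\subset E_2$. We look for a vector on $P$ with the permitted orders and with sum $\frac12$, vanishing nowhere on $P\cap D$. If $|P\cap D|$ is odd, put $\frac12$ on $P\cap D$. If it is even and $P\not\subset D$, put $\frac12$ on $P\cap D$ and on one more index. If $P\subset D$ has even size, use $(\frac14,\frac14,\frac12,\dots,\frac12)$. This last choice is possible unless $p_P=(2,2^b)$ with $b\ge2$.

Applying this to $P=E_2\cap B$ and $P=E_2\setminus B$ proves the assertion, except when the entries on $E_2\setminus B$ are $(2,2^b)$. In that case saturation lets us assume $4\mid p_i$. We put $(\frac12,\frac14)$ on $E_2\setminus B$. On $B$ we put $(\frac14,0)$ if $p_j$ is odd, and $(\frac34,\frac12)$ if $p_j$ is even.

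\smallskip
\emph{Step 2. The number $n$ is even, $\gcd(p_i,p_j)\le6$ for $i\neq j$, and $h\mid60$.}

By Step 1 we have $S(p)\neq\emptyset$, so $n$ is even by (N1). Since $p$ is connected and $n\ge3$, each pair $\{i,j\}$ is crossed by some prime. If $\gcd(p_i,p_j)\ge5$, Step 1 therefore gives $\alpha\in S(p)$ with $\alpha_i+\alpha_j\ne0$. Lemma \ref{lem:exchange} now gives the bound, and saturation gives $h\mid 60$.

\smallskip
\emph{Step 3. If $5\mid h$, then $p=(2,3,5,30)$.}

Take $B=\{i,j\}\subset E_5$, so that $\gcd(p_i,p_j)=5$. For all $\alpha\in S(p)$, the order $N(\alpha)$ of $\alpha_i+\alpha_j$ is $1$ or $6$, and $6$ occurs by the proof of Step 2. A prime divides some $N(\alpha)$ if and only if it crosses $B$. Hence $E_5=B$, and both $2$ and $3$ cross $B$. Choose good $\ell$-vectors $\beta^{(\ell)}$ for $\ell=2,3,5$, the first two with nonzero sum over $B$.

If $|E_3\setminus B|\ge2$, replace $\beta^{(3)}$ by a $3$-vector with support $E_3\setminus B$. The sum $\alpha$ of the three vectors still lies in $S(p)$, because $\beta^{(5)}$ is nonzero at $i$ and $j$. But $N(\alpha)\in\{2,4\}$, a contradiction. So $E_3\setminus B=\{c\}$ for one index $c$, and the index set is $B\sqcup\{c\}\sqcup D$.

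No good $2$-vector vanishes on $B$, since it would give $N(\alpha)=3$. So $D$ is neither empty nor a block, which means $|D|=1$. For the same reason $p_c$ is odd, so $p_c=3$. If the entry on $D$ were $4$, then $4$ would divide $p_i$ or $p_j$, and the $2$-vector $(\frac14,-\frac14)$ would give $N(\alpha)=12$. Thus $p=(2,3,p_i,p_j)$ with $\gcd(p_i,p_j)=5$ and $\lcm(p_i,p_j)=30$. The tuple $(2,3,10,15)$ is excluded by (N2), which leaves $(2,3,5,30)$.

\smallskip
\emph{Step 4. If $h\mid12$, then $n=4$.}

The index set is $D\sqcup E$, where $E$ consists of the indices with entries $3$, $6$ or $12$. Every subset of $D$ or of $E$ with at least two elements is a block. Suppose that $n\ge6$. If $D$ or $E$ is empty, a partition into sets of sizes $3$ and $n-3$ contradicts (N1).

Otherwise $|E|\ge2$, and connectedness gives an index $z$ with $6\mid p_z$. By (B4), one index of $D$, the index $z$ and one more index of $E$ form a block. By (N1), this forces $|D|=2$ or $|E|=3$. If $|E|=3$, the blocks $D$ and $E$ contradict (N1). If $|D|=2$, then either both entries on $D$ are $4$, or by saturation we may take $p_z=12$. In both cases the blocks $D\cup\{z\}$ and $E\setminus\{z\}$ contradict (N1).

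\smallskip
\emph{Step 5. The case $h\mid12$, $n=4$.}

By (N2), the tuple $p$ is not divisible entrywise, in any order, by any of
\begin{gather*}
(4,4,4,4),\quad(3,3,6,6),\quad(2,6,6,6),\\
(3,3,4,12),\quad(3,4,4,6),\quad(2,4,6,12).
\end{gather*}
By Step 2, the entry $12$ occurs at most once.

If $|D|=4$, then $p=(2,4,4,4)$. Saturation excludes $|D|=3$. If $|D|=2$, the entries on $D$ cannot be $(4,4)$, so they are $(2,4)$. Then another entry is $12$ and the last one is odd, so $p=(2,3,4,12)$. If $|D|=1$, the entry on $D$ cannot be $4$, since $12$ would then occur. So it is $2$, no entry is $12$, and $p=(2,3,3,6)$ or $(2,3,6,6)$. If $D=\emptyset$, at most one entry is even, and hence none is. So $p=(3,3,3,3)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

For the tuples (I)--(IV), full strongly exceptional collections are constructed in Propositions \ref{prop:three}, \ref{prop:quadric}, \ref{prop:dP} and \ref{prop:cDV}. These tuples are therefore of Hodge--Tate type, by Corollary \ref{cor:HH}.

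Conversely, let $p$ be reduced, connected and of Hodge--Tate type. We use induction on $n$. We may assume $n\ge3$, so that at most one entry is $2$. Put
\[
p'_i:=\gcd\big(p_i,\lcm_{j\ne i}p_j\big)=\lcm_{j\neq i}\gcd(p_i,p_j).
\]
Then $\gcd(p_i',p_j')=\gcd(p_i,p_j)$ for $i\neq j$. So $p'$ is connected and saturated, and it is pure because $S(p')\subset S(p)$. Moreover,
\begin{equation}\label{closed}
\text{if }p_i\ne p_i'\text{, then the complement of }\{i\}\text{ is closed for }p .
\end{equation}

Suppose first that $p'$ has at most one entry $2$. Then $p'$ is in the list \eqref{six}. If $p_i\neq p_i'$, the other three indices do not form a block, by \eqref{closed} and (N1). By (B1)--(B4), any three entries of a tuple in \eqref{six} form a block, with the possible exception of $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. Hence $p$ is of type (III) or (IV).

Suppose next that $p_i'=p_j'=2$ with $i\ne j$. We may assume $p_i\ne2$. Let $q$ be obtained from $p$ by deleting $p_i$. By \eqref{closed}, $q$ is of Hodge--Tate type. It is connected, because the neighbours of $i$ have even entries and so are joined to one another. By induction, $q$ is of one of the types (I)--(IV).

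Note that $\gcd(p_i,p_l)\le2$ for $l\ne i$ and $\gcd(p_j,p_l)\le2$ for $l\neq j$. So if $q$ is of type (I) or (II), then $p$ is of type (II). If $q$ is of type (III) or (IV), then $p_j$ must be its entry $2$. The other three indices of $q$ form a block, and so does $\{i,j\}$. This contradicts (N1). \qed

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (i) implies (ii) and (iii). Each of these implies (iv), by Corollary \ref{cor:HH}.

Assume (iv). By \eqref{split} and Lemma \ref{lem:tensor}, we may suppose that $\Gamma_W$ is connected. If $n\le3$, Proposition \ref{prop:three} gives (i). Otherwise $W$ is of Brieskorn--Pham type, and Theorem \ref{thm:key} gives (i) if $p$ is reduced.

Suppose that $p$ is not reduced. Since $I_2$ is closed, the restriction of $f_W$ to the variables of degree $h/2$ is a nondegenerate quadratic form. Completing squares, we obtain homogeneous coordinates in which $f_W=f'+x_{n-1}x_n$. Here $f'$ is a polynomial whose type is $p$ with two entries $2$ deleted. Kn\"orrer periodicity and induction on $n$ finish the proof. \qed

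\section{The exceptional collections}\label{sec:list}

This section does not depend on section \ref{sec:proof}. We fix a polynomial $f$ of type $W$, and put $R=A/(f)$ and $\ve=\ve_W$. For $n\ge2$, let $X$ be the smooth stack $[(\operatorname{Spec}R\setminus\{0\})/\C^\times]$.

\subsection{At most three variables}

\begin{lem}\label{lem:orlov}
Let $(V_1,\dots,V_l)$ be a full strongly exceptional collection of coherent sheaves on $X$. If $\ve\le0$, or if $\ve=1$ and $V_1=\OO_X$, then $\T_W$ has a full strongly exceptional collection.
\end{lem}
\begin{proof}
If $\ve=1$, then $\T_W$ is equivalent to the left orthogonal of $\OO_X$ in $D^b(\coh X)$ \cite[Theorem 2.5]{Or}, and we take $(V_2,\dots,V_l)$.

Let $\kappa:=-\ve\ge0$. By \cite[Lemma 2.4]{Or}, the quotient functor identifies $\T_W$ with
\[
\mathcal U:=\{M\in D^b(\gr_{\ge0}R)\mid\RHom(M,R(-s))=0\text{ for all }s\ge0\}.
\]
By the same lemma, sheafification $D^b(\gr_{\ge\kappa}R)\to D^b(\coh X)$ has a fully faithful right adjoint $\Phi$, given by $\Phi(V)=\bigoplus_{s\ge\kappa}\mathrm R\Gamma(X,V(s))$. The canonical module of $R$ is $R(\kappa)$. So by local duality, $M\in D^b(\gr_{\ge0}R)$ lies in $\mathcal U$ if and only if its local cohomology vanishes in degrees $\ge\kappa$. This means that $M_{\ge\kappa}\to\Phi(\widetilde M)$ is an isomorphism. Hence $\mathcal U$ is generated by the objects $\Phi(V_i)$ and the modules $\C(-j)$ with $0\le j<\kappa$. The latter generate the same subcategory as the modules
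\[
P_j:=R(-j)/R(-j)_{\ge\kappa},\qquad0\le j<\kappa .
\]

Objects of $D^b(\gr_{\ge\kappa}R)$ have free resolutions generated in degrees $\ge\kappa$, so they have no morphisms to translates of $P_j$. Together with the sequence $0\to R(-j)_{\ge\kappa}\to R(-j)\to P_j\to0$ and adjunction, this gives
\begin{gather*}
\RHom(\Phi(V_i),P_j)=0,\qquad \RHom(P_j,P_{j'})=R_{j-j'},\\
\RHom(P_j,\Phi(V_i)[1])=\mathrm R\Gamma(X,V_i(j)).
\end{gather*}
After twisting all $V_i$ by $\OO_X(m)$ with $m\gg0$, the last complex has cohomology only in degree zero. Then
\begin{equation}\label{curve}
(P_{\kappa-1},\dots,P_0,\Phi(V_1)[1],\dots,\Phi(V_l)[1])
\end{equation}
is a full strongly exceptional collection.
\end{proof}

\begin{prop}\label{prop:three}
If $n\le3$ and $W$ is of Hodge--Tate type, then $\T_W$ has a full strongly exceptional collection.
\end{prop}
\begin{proof}
For $n=1$, the category $\T_W$ is the derived category of a Dynkin quiver of type $A_{h-1}$ \cite{Ta1}.

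For $n=2$, say with $a_1\ge a_2$, the polynomial $f$ contains a monomial $x_1^k$ or $x_1^kx_2$ other than a variable, so $\ve\le0$. The stack $X$ is a finite union of classifying stacks of finite groups. Lemma \ref{lem:orlov} applies to the simple objects of the semisimple category $\coh X$.

For $n=3$, the stack $X$ is an orbifold curve of genus $\dim R_{-\ve}=a_0=0$, that is, a weighted projective line. By Geigle and Lenzing \cite{GL}, it has a full strongly exceptional collection of line bundles beginning with $\OO_X$. This settles the case $\ve\le1$.

If $\ve\ge2$, then $f$ is a simple singularity. In types $D$ and $E$ the weights are determined by the singularity \cite{Sa1}, and they have $\ve=1$. So $f$ is of type $A$, and $f=x_1x_2+x_3^{l+1}$ in suitable homogeneous coordinates. By Kn\"orrer periodicity, $\T_W$ is then a product of $a_3$ copies of the category for $(1;l+1)$.
\end{proof}

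\begin{rem}\label{rem:KST}
Let $n=3$, $\ve=-1$ and $a_0=0$. Take for $(V_i)$ the squid collection, which consists of the pull-backs of $\OO_{\PP^1}$ and $\OO_{\PP^1}(1)$ and of a chain of torsion sheaves at each orbifold point. No twist is needed. The quiver of \eqref{curve} is the squid, extended by one vertex and one arrow ending at $\OO_X$. Up to reversal of the arrows, this is the quiver with relations $\vec\Delta^T_W$ of \cite{KST2}.
\end{rem}

\subsection{Type (II)}

Let $p=(2m_1,\dots,2m_n)$ with the $m_i$ pairwise coprime, and let $m=m_1\cdots m_n$. Then $h=2m$, $a_i=m/m_i$, and $x_i$ has charge $1/m_i$. A sum $\sum k_i/m_i$ is an integer only if each term is. Hence
\[
f=\sum_{i,l}c_{il}y_iy_l,\qquad y_i:=x_i^{m_i},
\]
for a symmetric matrix $(c_{il})$. In general it cannot be diagonalized by a change of the variables $x_i$.

For $j=(j_1,\dots,j_n)$ with $1\le j_i\le m_i$, put
\[
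M_j:=A/(x_1^{j_1},\dots,x_n^{j_n}),\qquad I(j):=\{i\mid j_i=m_i\}.
\]
The set $I(j)$ contains all $i$ with $m_i=1$, so it is closed. Therefore the matrix $(c_{il})_{i,l\in I(j)}$ is nondegenerate, since a nonzero vector in its kernel would give a nonzero critical point of $f_{I(j)}$.

Modules of this shape are used for the maximal grading in \cite{HIMO}. We combine them with the Clifford algebra description of quadrics \cite{BEH}.

\begin{prop}\label{prop:quadric}
The isomorphism classes of indecomposable summands of the objects $M_j\oplus M_j(m)[-1]$, ordered by decreasing $\sum j_i$, form a full strongly exceptional collection in $\T_W$.
\end{prop}
\begin{proof}
Fix $j$, and put $z_i=x_i^{j_i}$ and $b_{il}=c_{il}x_i^{m_i-j_i}x_l^{m_l-j_l}$. Then $f=\sum z_lw_l$, where
\[
w_l:=\sum_ib_{il}z_i\in(y_1,\dots,y_n).
\]
Let $K_j$ be the corresponding Koszul factorization \eqref{koszul} of $M_j$. The generator $\theta_i$ has charge $j_i/m_i-1$.

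Each $w_l$ annihilates every module $M_{j'}$. So $\Hom_A(K_j,M_{j'})$ is the tensor product over $i$ of the complexes
\[
\C[x_i]/(x_i^{j'_i})\xrightarrow{\ x_i^{j_i}\ }\C[x_i]/(x_i^{j'_i})\cdot\theta_i^* .
\]
The cohomology of the $i$-th factor has the following basis:
\begin{align*}
&x_i^e,&&\max(0,j_i'-j_i)\le e<j_i',&&\text{of charge }e/m_i,\\
&x_i^e\theta_i^*,&&0\le e<\min(j_i,j_i'),&&\text{of charge }(m_i-j_i+e)/m_i .
\end{align*}
All these charges lie in $[0,1)\cap\frac1{m_i}\Z$. By coprimality, a product of basis elements has integral charge only if every factor has charge zero. The basis elements of charge zero are $1$, if $j_i'\le j_i$, and $\theta_i^*$, if $j_i=m_i$. Thus the part of $H(K_j,K_{j'})$ of integral charge is concentrated in charge zero. It has dimension $2^{|I(j)|}$ if $j'_i\le j_i$ for all $i$, and it vanishes otherwise.

The object $\overline K_j:=K_j(m)[-1]$ is $K_j$ with the parity reversed and the charges unchanged. So the space
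\[
\Hom\big(K_j\oplus\overline K_j,(K_{j'}\oplus\overline K_{j'})[r]\big)
\]
is zero unless $r=0$ and $j'_i\le j_i$ for all $i$.

Next we determine the charge zero part $C=C_0\oplus C_1$ of the $\Z/2$-graded algebra $H(K_j,K_j)$. The odd operators $\gamma_i^{\pm}=\partial_i\pm\sum_lb_{il}\theta_l$ satisfy
\[
Q=\sum_i z_i\gamma_i^+,\qquad\gamma_i^+\gamma_l^-+\gamma_l^-\gamma_i^+=0,\qquad\gamma_i^-\gamma_l^-+\gamma_l^-\gamma_i^-=-2b_{il}.
\]
Hence the $\gamma_i^-$ with $i\in I(j)$ are cocycles of charge zero. They define a unital homomorphism to $C$ from the Clifford algebra of the nondegenerate form $(-c_{il})_{i,l\in I(j)}$. That algebra has no nonzero proper $\Z/2$-graded ideal, and it has the same dimension as $C$. So the homomorphism is bijective. It follows that
\[
\End(K_j\oplus\overline K_j)\simeq\begin{pmatrix}C_0&C_1\\C_1&C_0\end{pmatrix}\simeq C\rtimes\Z/2
\]
is semisimple. The indecomposable summands of $K_j\oplus\overline K_j$ are therefore exceptional, and nonisomorphic ones are orthogonal. This proves that the collection is strongly exceptional.

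The composition factors of $M_j$ are the modules $\C(-\sum e_ia_i)$ with $0\le e_i<j_i$. By induction on $\sum e_i$, the subcategory generated by the collection contains $\C(-\sum e_ia_i)$ whenever $0\le e_i<m_i$ for all $i$. These shifts represent all residues modulo $m$, and the subcategory is stable under $(\pm m)$. So Lemma \ref{lem:gen} applies.
\end{proof}

\subsection{Type (III)}

\begin{prop}\label{prop:dP}
If $W$ is of type {\rm(III)}, then $\T_W$ has a full strongly exceptional collection.
\end{prop}
\begin{proof}
The three systems are $(1,1,1,1;3)$, $(2,1,1,1;4)$ and $(3,2,1,1;6)$, and they have $\ve=1$. The only points of the ambient space with nontrivial stabilizer are the coordinate points of weight $2$ or $3$. The corresponding one-element sets of indices are closed, so $f$ does not vanish at these points. Thus $X$ is a smooth del Pezzo surface of degree $3$, $2$ or $1$, that is, the blow-up of $\PP^2$ at $r=6$, $7$ or $8$ distinct points.

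Let $L$ be the class of a line and $E_1,\dots,E_r$ the exceptional curves. The sequence
\[
(\OO,\OO(E_1),\dots,\OO(E_r),\OO(L),\OO(2L))
\]
is a standard full strongly exceptional collection. The required vanishing is seen by pushing forward to $\PP^2$, and fullness follows from the blow-up formula. Now apply Lemma \ref{lem:orlov}.
\end{proof}

\subsection{Type (IV)}

Here $W=(kb_1,kb_2,kb_3,1;kh_0)$, where $(b_1,b_2,b_3;h_0)$ is $(3,2,2;6)$, $(6,4,3;12)$ or $(15,10,6;30)$. Thus
\[
\ve=k+1<h .
\]
Write $t=x_4$. By the argument for \eqref{split}, the polynomial $g:=f|_{t=0}$ equals $f_{I_2}+f_{I_3}$, $f_{I_4}+f_{I_3}$ or $f_{I_2}+f_{I_3}+f_{I_5}$, respectively. So it has an isolated critical point, of type $D_4$, $E_6$ or $E_8$. Hence
\[
R/tR\simeq\C[u,v]^G,\qquad\deg u=\deg v=k/2,
\]
for a finite subgroup $G\subset SL_2(\C)$ containing $-1$. Let $e\in\C G$ be the idempotent of the trivial representation.

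We use the following theorem of Crawley-Boevey and Holland \cite{CBH} and Kronheimer \cite{Kr}, in the form stated in the introduction of \cite{Kl}.

\begin{thm}\label{thm:CBH}
For $\lambda$ in the center of $\C G$, filter
\[
\mathcal S^\lambda=(\C\langle u,v\rangle\rtimes G)/(uv-vu-\lambda)
\]
by the degree in $u$ and $v$. Then $\gr\mathcal S^\lambda=\C[u,v]\rtimes G$. Every commutative filtered deformation of $\C[u,v]^G$ is isomorphic, as a filtered algebra, to $e\mathcal S^\lambda e$ for some $\lambda$.
\end{thm}

Since $t$ is a nonzerodivisor of degree one, $R$ is the Rees algebra of the filtered deformation $R/(t-1)$ of $\C[u,v]^G$. Choose $\lambda$ for this deformation, and define a $\frac12\Z$-graded algebra
\[
S:=(\C\langle u,v\rangle\rtimes G)[t]/(uv-vu-\lambda t^k),
\]
with $t$ central. By Theorem \ref{thm:CBH}, $S$ is free over $\C[t]$, we have $S/tS=\C[u,v]\rtimes G$, and $eSe\simeq R$ as graded algebras. The $R$-module $M:=Se$ is maximal Cohen--Macaulay, because $M/tM=\C[u,v]$ is so over $R/tR$.

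\begin{lem}\label{lem:rigid}
We have $\End_R(M)=S$ and $\Ext^1_R(M,M)=0$.
\end{lem}
\begin{proof}
By Auslander's theorem \cite{Au}, the composite
\[
S/tS\longrightarrow\End_R(M)/t\End_R(M)\hookrightarrow\End_{R/tR}(M/tM)
\]
is bijective. So both maps are bijective. The first assertion follows from the graded Nakayama lemma, since $\End_R(M)$ has no $t$-torsion. Surjectivity of the second map shows that $t$ acts injectively on $\Ext_R^1(M,M)$. This module has finite length, as the singularity is isolated. Hence it is zero.
\end{proof}

For each irreducible representation $\rho$ of $G$, choose a primitive idempotent $e_\rho\in\C G$ and put $M_\rho:=e_\rho Se$. The degrees of $M_\rho$ lie in a coset $Z_\rho$, which is $\Z$ if $\rho(-1)=1$ and $\frac k2+\Z$ otherwise. So $M_\rho(s)$ is an object of $\T_W$ for $s\in Z_\rho$. It is zero if $\rho$ is trivial. The following choice of degrees is modelled on the tilting theory of quotient singularities \cite{IT,AIR}.

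\begin{prop}\label{prop:cDV}
The objects $M_\rho(s)$ with $\rho$ nontrivial, $s\in Z_\rho$ and $0\le s<\ve$, ordered by increasing $s$, form a full strongly exceptional collection in $\T_W$.
\end{prop}
\begin{proof}
Put $\overline S=S/SeS$, which is the stable endomorphism algebra of $M$. Let $E=M_\rho(s)$ and $F=M_\sigma(s')$ be members of the collection, so that $|s-s'|<\ve<h$. By Lemma \ref{lem:rigid} and the identity $[2]=(h)$,
\[
\Hom(E,F[2r+1])=0,\qquad\Hom(E,F[2r])=(e_\sigma\overline Se_\rho)_{s'-s+rh}
\]
for all $r\in\Z$. For $r<0$ the degree on the right is negative. For $r>0$, by \eqref{serre}, the space is dual to
\[
\Hom(F,E(-\ve)[2-2r])=(e_\rho\overline Se_\sigma)_{s-s'-\ve+(1-r)h},
\]
and this degree is negative too. Since $\overline S$ is nonnegatively graded with $\overline S_0=\C G/\C e$, the collection is strongly exceptional.

For fullness, let $L_\rho=e_\rho\C G$ be the simple quotient of the right module $e_\rho S$. Over $S/tS$ it has the Koszul resolution. The terms of this resolution are generated in degrees $0$, $k/2$ and $k$, and the last one is $e_\rho(S/tS)(-k)$ because $G\subset SL_2(\C)$. Writing $\Tor_i$ for $\Tor_i(L_\rho,\C G)$, we have the change of rings sequence
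\[
\cdots\to\Tor_{i-1}^{S/tS}(-1)\to\Tor_i^S\to\Tor_i^{S/tS}\to\Tor_{i-2}^{S/tS}(-1)\to\cdots .
\]
It shows that the minimal graded projective resolution of $L_\rho$ over $S$ has length three and last term $e_\rho S(-k-1)$. Its two middle terms are generated in degrees among $k/2$, $1$, $k$ and $k/2+1$. These all lie strictly between $0$ and $\ve$.

Multiply this resolution by $e$ on the right, shift by $s\in Z_\rho$, and take the part of integral degree. We obtain an exact sequence of graded $R$-modules
\begin{equation}\label{four}
0\to M_\rho(s-\ve)\to M''\to M'\to M_\rho(s)\to L_\rho e(s)\to0 .
\end{equation}
Here $M'$ and $M''$ are finite sums of modules $M_\sigma(s')$ with $s'\in Z_\sigma$ and $s-\ve<s'<s$.

If $\rho$ is nontrivial, then $L_\rho e=0$. Ascending and descending induction on $s$ in \eqref{four} now shows that the subcategory generated by the collection contains every $M_\rho(s)$. If $\rho$ is trivial, then $L_\rho e=\C$, so \eqref{four} shows that the subcategory also contains every $\C(s)$. Lemma \ref{lem:gen} completes the proof.
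\end{proof}

\end{document}
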